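\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Zero sets and extensions for ultraholomorphic classes]
{Uniqueness sets, zero sets and boundary extensions for ultraholomorphic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
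We determine the closed subsets $E$ of the unit circle on which a nonzero function of an ultraholomorphic class on the disc can vanish to infinite order. The weight function $\omega$, or the log-convex weight sequence, is arbitrary, and the answer is the same for the Beurling and the Roumieu type: $E$ has length zero, and $\omega(|S'|)$ is integrable for every singular inner function $S$ whose measure lives on $E$. For strongly non-quasianalytic weights, in particular for the Gevrey classes, we describe all zero sequences in the closed disc. A localized form of the same condition is necessary and sufficient for the ultraholomorphic extension of Whitney jets from $E$ with a controlled loss of regularity. On Ahlfors regular sets our conditions reduce to those which define the order of quasianalyticity and the mixed growth index.
\end{abstract}

\maketitle

\section{Introduction}

The Borel map sends an ultraholomorphic function to the sequence of its derivatives at a boundary point. Nenning, Rainer, and Schindl \cite{NRS}, building on \cite{JSS2}, study its range at the vertex of a sector, with one weight function $\sigma$ for the data and another one, $\omega$, for the extension. In their work the mixed growth index $\gamma(\sigma,\omega)$ yields existence of extensions, and the order of quasianalyticity $\mu(\omega)$ is expected to govern uniqueness. Here we replace the single point by an \emph{arbitrary closed subset} $E$ of the boundary $\TT$ of the unit disc $\DD$, and we give necessary and sufficient conditions for both uniqueness and existence. We also describe the full zero sets.

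The uniqueness problem goes back to Carleson \cite{Ca}. If $E$ is a point, it was solved for general weight sequences by Rodr\'iguez-Salinas \cite{Sa} and Korenblum \cite{Ko}. For general $E$, the complete solutions known to us concern special weights. Taylor and Williams \cite{TW2} treated the sequences $p!\exp(p^a)$, $a>1$. After partial results such as \cite{KP}, Hru\v{s}\v{c}\"ev \cite{Hr} settled the Gevrey classes; his criterion asks for an auxiliary integrable function which solves a nonlinear integral inequality. Zero sequences were described for the algebra $A^\infty$ of holomorphic functions smooth on $\overline\DD$ by Caughran, Taylor--Williams, and Nelson \cite{Cau,TW1,Ne}. We know of no such description for the Gevrey classes.

All our conditions are expressed through one potential,
\[
G_\nu(\zeta)=\int\frac{d\nu(\xi)}{|\zeta-\xi|^2},\qquad \zeta\in\TT .
\]
The main result, Theorem \ref{thm:flat}, says that a nonzero function of class $\omega$ can be flat on $E$ if and only if
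\begin{equation}\label{eq:main}
\int_\TT\omega(G_\nu)<\infty\quad\text{for every finite positive measure $\nu$ on $E$.}
\end{equation}
Neither doubling, concavity, moderate growth, nor stability under derivatives is assumed. For singular $\nu$, the function $2G_\nu$ is the modulus of the derivative of the singular inner function $S_\nu$ \cite{AC}. So a closed null set carries a nonzero flat function of Gevrey order $s$ exactly if $S_\nu'\in H^{1/s}$ for all $\nu$ on it. Sufficient conditions for the latter property were studied in \cite{Cu,IN}. Theorem \ref{thm:zeros} describes the zero sequences in $\overline\DD$ for all strongly non-quasianalytic weights: the kernel is truncated at a length given by the local density of the zeros, and the Blaschke condition is added.

Theorem \ref{thm:ext} shows that a localized version of \eqref{eq:main} characterizes the extension of Whitney jets of class $\sigma$ on $E$ to functions of class $\omega$, for concave $\sigma$ and arbitrary $\omega$. The condition is the same for the Beurling and the Roumieu type. Interpolation sets were described for $A^\infty$ in \cite{ATW} and for Gevrey classes by Dyn'kin and Hru\v{s}\v{c}\"ev \cite{DH}. Bomash \cite{Bo} gave necessary and sufficient conditions for pairs of Carleman classes. We have not compared his conditions with ours, and we claim no priority for Theorem \ref{thm:ext} for the classes covered by his work.

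Necessity is proved by comparing the level sets of $G_\nu$ with those of $\log(1/|f|)$. The comparison gains a square root, and this is why the weight may be irregular. For sufficiency, a concave maximization problem tells us how far beyond $\TT$ the function has to be continued, and a Neumann series produces it. The first of these two steps is a version of Maurey's factorization argument \cite{Ma}. For power weights, the link between inequalities like \eqref{eq:main} and supersolutions of sublinear equations is the subject of Quinn and Verbitsky \cite{QV}. Exponentials of sums of simple fractions are the classical source of flat functions, and the representation of jets by Cauchy integrals is due to Dyn'kin \cite{Dy}.

Sections \ref{sec:weights} and \ref{sec:classes} introduce the weights, the potential, and the spaces. Section \ref{sec:zeros} treats uniqueness sets and zero sets, and Section \ref{sec:ext} treats extensions. In Section \ref{sec:appl} we pass to weight sequences and evaluate the conditions on concrete sets; there the indices of \cite{NRS} reappear.

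\section{Weights and potentials}\label{sec:weights}

\subsection{Weight functions}
By a \emph{weight function} we mean a continuous non-decreasing $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\log t=o(\omega(t))$ as $t\to\infty$, and $x\mapsto\omega(e^x)$ is convex on $\RR$. This is the set $\mathcal W_0$ of \cite{NRS} without normalization. We write $\omega'$ for the right derivative and put $\omega(\infty):=\infty$. Two weight functions are \emph{equivalent} if each is $O$ of the other at infinity. Set
\[
W_p(\omega):=\sup_{t\ge0}t^pe^{-\omega(t)},\qquad \omega^*(r):=\sup_{t\ge0}\,(\omega(t)-rt).
\]
The sequence $W_p=W_p(\omega)$ is log-convex with $W_0=1$, so $W_iW_{p-i}\le W_p$. The function $\omega^*$ is non-increasing, and $(\lambda\omega)^*(\lambda r)=\lambda\omega^*(r)$. It is finite and continuous on $(0,\infty)$ if $\omega(t)=o(t)$. The choice $t=ep/r$ gives
\begin{equation}\label{eq:fact}
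p!\,r^{-p}\le e^{\omega^*(r/3)}W_p(\omega),\qquad p\in\NN,\ r>0.
\end{equation}
By convexity, $s\mapsto s^{t\omega'(t)}e^{-\omega(s)}$ is maximal at $s=t$, and $t\omega'(t)\to\infty$. Hence
\begin{equation}\label{eq:pt}
W_{p(t)}(\omega)\le t^{p(t)+1}e^{-\omega(t)}\quad\text{for large $t$, where } p(t):=\lfloor t\omega'(t)\rfloor .
\end{equation}
We always have $p(t)\le\omega(et)$, and $p(t)\le\omega(t)$ if $\omega$ is concave.

\subsection{Tame weight functions}\label{sec:tame}
We call $\omega$ \emph{tame} if it is concave and there is $q\in(0,1)$ with $\omega(st)\le s^q\omega(t)$ for all $s\ge1$, $t\ge0$. Replacing $t$ by $s^{1/(1-q)}t$ in the definition of $\omega^*$, we then get
\begin{equation}\label{eq:doubling}
\omega^*(r/s)\le s^{q/(1-q)}\omega^*(r),\qquad s\ge1 .
\end{equation}
For any weight function $\omega$ and $0<q<1$ let
\[
\omega_q(t):=q\int_1^\infty\frac{\omega(st)}{s^{1+q}}\,ds=\int_0^\infty\min\{1,(t/v)^q\}\,d\omega(v).
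\]
If $\omega_q$ is finite at one $t>0$, these formulas show that it is a tame weight function with $\omega_q\ge\omega$. For $R>1$, the conditions $(\omega_{\mathrm{nq}_R})$ and $(\sigma,\omega)_{\gamma_R}$ of \cite{NRS} read
\[
\omega_{1/R}<\infty\qquad\text{and}\qquad\omega_{1/R}\le C\sigma+C,
\]
respectively. The indices $\mu(\omega)$ and $\gamma(\sigma,\omega)$ are the suprema of the $R$ for which these conditions hold.

A weight function is \emph{strongly non-quasianalytic} if $\int_1^\infty\omega(st)s^{-2}ds\le C\omega(t)+C$. By \cite[Corollary 2.13]{JSS1} this means $\gamma(\omega,\omega)>1$. So each such weight is equivalent to a tame one. The Gevrey weights $t^{1/s}$, $s>1$, are tame.

\subsection{The potential}
Measures are finite and positive, and $\|\nu\|$ is the total mass. Arc length is denoted by $|\cdot|$, and integrals without a differential refer to it. We count $\TT$ among the closed arcs. For a continuous $\rho:\TT\to[0,\infty)$ put
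\[
K(\zeta,\xi):=\frac1{(|\zeta-\xi|+\rho(\xi))^2},\qquad G^\rho_\nu(\zeta):=\int K(\zeta,\xi)\,d\nu(\xi).
\]
Thus $G_\nu=G^0_\nu$. We shall use repeatedly that $\int_I\omega(g)=\int_0^\infty|\{\zeta\in I:g>t\}|\,d\omega(t)$. In the next two lemmas $C$ is an absolute constant.

\begin{lemma}\label{lem:cover}
If $\nu$ is carried by countably many disjoint arcs $J_i$, then for $t>0$
\[
|\{G_\nu>t\}|\le\sum_i|J_i|+C\sum_i\big(\nu(J_i)/t\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that all $s_i:=(\nu(J_i)/t)^{1/2}$ are positive. The $s_i$-neighborhood $J_i'$ of $J_i$ in $\TT$ has length at most $|J_i|+Cs_i$. The integral of $G_\nu$ over $\TT\setminus\bigcup J_i'$ is at most $C\sum\nu(J_i)/s_i=Ct\sum s_i$. Now apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $\omega$ be a weight function and $\nu$ a measure on a closed arc $I$. Then $G_\nu=\infty$ $\nu$-almost everywhere, and
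\[
\int_I\omega_{3/4}(G_\nu)\le C\int_I\omega(G_\nu).
\]
\end{lemma}

\begin{proof}
The set $U=\{\zeta\in I:G_\nu>t\}$ is open in $I$. A disc of radius $r$ centered in $I\setminus U$ has $\nu$-measure at most $tr^2$, and $O(1/r)$ such discs cover $I\setminus U$. So $U$ carries $\nu$, which gives the first claim. If $U\ne I$, each component $J$ of $U$ has an endpoint in $I\setminus U$, whence $\nu(J)\le t|J|^2$. Lemma \ref{lem:cover} yields $|\{\zeta\in I:sG_\nu>t\}|\le Cs^{1/2}|U|$ for $s\ge1$; this is trivial if $U=I$. Therefore $\int_I\omega(sG_\nu)\le Cs^{1/2}\int_I\omega(G_\nu)$. Integrate against $s^{-7/4}ds$.
\end{proof}

\section{Ultraholomorphic classes and the Borel map of a closed set}\label{sec:classes}

\subsection{Function classes}
For $f$ holomorphic in $\DD$ let
\[
\|f\|_\omega:=\sup_{z\in\DD,\,p\in\NN}\frac{|f^{(p)}(z)|}{W_p(\omega)} .
\]
The \emph{Beurling class} $\cA_{(\omega)}$ consists of the $f$ with $\|f\|_{\lambda\omega}<\infty$ for all $\lambda>0$. For the \emph{Roumieu class} $\cA_{\{\omega\}}$ this is required for some $\lambda>0$. If $\omega$ is normalized, then $W_p(\omega/l)=\exp(\frac1l\varphi_\omega^*(lp))$, so these are the classes defined as in \cite{BMT,NRS}. Equivalent weights give the same classes, and a larger weight gives smaller ones. All derivatives of such an $f$ extend continuously to $\overline\DD$. We say that $f$ is \emph{flat} on a set if $f$ and all its derivatives vanish there.

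\subsection{Jets}\label{sec:jets}
Let $E\subseteq\TT$ be closed and non-empty. We put $d(z):=\operatorname{dist}(z,E)$ and fix a Borel map $e:\TT\to E$ with $|\xi-e(\xi)|=d(\xi)$. A \emph{jet} on $E$ is a sequence $F=(F^p)_{p\in\NN}$ of functions on $E$. Put $T^n_\xi F(z):=\sum_{p<n}F^p(\xi)(z-\xi)^p/p!$. Let $c_n(F)$ be the least constant such that, for $\zeta,\xi\in E$ and $p<n$,
\[
|F^n(\xi)|\le n!\,c_n(F),\qquad |F^p(\zeta)-(T_\xi^nF)^{(p)}(\zeta)|\le n!\,c_n(F)\frac{|\zeta-\xi|^{n-p}}{(n-p)!}.
\]
Expanding around $\zeta$ gives
\begin{equation}\label{eq:center}
|T^n_\zeta F(z)-T^n_\xi F(z)|\le c_n(F)\,(|z-\zeta|+|\zeta-\xi|)^n,\qquad z\in\CC.
\end{equation}
Set $\|F\|_\sigma:=\sup_n n!\,c_n(F)/W_n(\sigma)$. The spaces of Whitney jets $\Lambda_{(\sigma)}(E)$ and $\Lambda_{\{\sigma\}}(E)$ are defined by $\|F\|_{\alpha\sigma}<\infty$ for all, respectively some, $\alpha>0$. The first is a Fr\'echet space. The \emph{Borel map} of $E$ is $\cB_Ef:=(f^{(p)}|_E)_p$.

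\section{Sets of uniqueness and zero sets}\label{sec:zeros}

\subsection{The main results}

\begin{theorem}\label{thm:flat}
Let $\omega$ be any weight function and let $E\subseteq\TT$ be closed and non-empty. The following are equivalent:
\begin{itemize}
\item[(i)] Some nonzero $f\in\cA_{\{\omega\}}$ is flat on $E$.
\item[(ii)] Some nonzero $f\in\cA_{(\omega)}$ is flat on $E$ and has no other zeros in $\overline\DD$.
\item[(iii)] $\int_\TT\omega(G_\nu)<\infty$ for every measure $\nu$ on $E$.
\end{itemize}
\end{theorem}

Let $Z=(z_n)$ be an infinite sequence in $\overline\DD$. A function \emph{vanishes on $Z$} if its order of vanishing at each point is at least the number of times the point occurs in $Z$. For $\zeta\in\TT$ put
\[
n(\zeta,r):=\#\{n:|z_n-\zeta|\le r\},\qquad \rho_Z(\zeta):=\inf\{r>0:n(\zeta,r)\ge\omega^*(r)\}.
\]
For tame $\omega$, the function $\rho_Z$ is $1$-Lipschitz with values in $[0,2]$. It vanishes exactly at the cluster points of $Z$ on $\TT$.

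\begin{theorem}\label{thm:zeros}
Let $\omega$ be tame and let $Z$ be an infinite sequence in $\overline\DD$. The following are equivalent:
\begin{itemize}
\item[(i)] Some nonzero $f\in\cA_{\{\omega\}}$ vanishes on $Z$.
\item[(ii)] Some nonzero $f\in\cA_{(\omega)}$ is flat at the cluster points of $Z$, and its other zeros in $\overline\DD$ are exactly the remaining points of $Z$, with their multiplicities.
\item[(iii)] $\sum_n(1-|z_n|)<\infty$, and $\int_\TT\omega(G^{\rho_Z}_\nu)<\infty$ for every measure $\nu$ on $\TT$.
\end{itemize}
\end{theorem}

By Section \ref{sec:tame}, this covers the classes of all strongly non-quasianalytic weights. Both theorems will follow from Propositions \ref{prop:nec} and \ref{prop:suff}. In this section $C$ denotes absolute constants.

\subsection{The level set estimate}
Let $\omega$ be a weight function, $f\ne0$, and $\|f\|_\omega\le1$. Then $u:=\log(1/|f|)$ is non-negative and integrable on $\TT$, and
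\begin{equation}\label{eq:poisson}
\frac1{2\pi}\int_\TT\frac{1-|z|^2}{|\zeta-z|^2}\,u(\zeta)\,|d\zeta|\le u(z),\qquad z\in\DD .
\end{equation}
Put $r(t):=\omega(t)/(100t)$. We call $\xi\in\TT$ a \emph{$t$-point} if $f$ has at least $p(t)$ zeros in $\overline\DD$, counted with multiplicity, within distance $r(t)$ of $\xi$. A point where $f$ is flat is a $t$-point for all $t$.

\begin{lemma}\label{lem:local}
There is $t_0$, depending only on $\omega$, such that for $t\ge t_0$:
\begin{itemize}
\item[(a)] If $a\in\TT$ is within distance $r(t)$ of a $t$-point, then $u(a)>\omega(t)/2$.
\item[(b)] Assume $\omega(t)=o(t)$. If an arc $J$ with $|J|\ge r(t)$ has an endpoint $a$ with $u(a)\le\omega(t)/20$, then $\int_Ju\le Ct|J|^2$.
\end{itemize}
If $f$ is flat at some point of $\TT$, then $\omega(t)=o(t)$ holds automatically.
\end{lemma}

\begin{proof}
Write $k=\omega(t)$, $r=r(t)$, $p=p(t)$. Let $t$ be large, and recall that $\log t=o(k)$.

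(a) Since $\overline\DD$ is convex, the remainder formula of Hermite interpolation at $p$ zeros and \eqref{eq:pt} give
\[
|f(a)|\le W_p\frac{(2r)^p}{p!}\le te^{-k}e^{2rt}<e^{-k/2}.
\]
If $f$ has a flat point and $r(t)\not\to0$, this forces $f$ to vanish on an arc. That is impossible, so the last assertion holds.

(b) We have $2\le p\le t$ and $r\le1/2$. Let $f=\sum f_nz^n$. For $n>3t$, Cauchy's inequality for $f^{(p)}$ gives
\[
|f_n|\le W_p\frac{(n-p)!}{n!}\le W_p\Big(\frac en\Big)^p\le te^{-k}\Big(\frac{et}n\Big)^2 .
\]
So $Q:=\sum_{n\le3t}f_nz^n$ satisfies $|f-Q|\le e^{-k/2}$ on $\overline\DD$. Hence $\log|Q(a)|\ge-0.06k$. Moreover $|Q(z)|\le2\max\{1,|z|\}^{3t}$, so that $\log|Q|\le0.04k$ on the circle $|z-a|=r$. By the sub-mean value inequality, the third of this circle given by $z=a(1-re^{i\theta})$, $|\theta|\le\pi/3$, contains a point $z$ with $\log|Q(z)|\ge-0.26k$. At this point $1-|z|^2\ge r/2$ and $u(z)\le k$. Since $|\zeta-z|\le2|J|$ on $J$, \eqref{eq:poisson} gives $\int_Ju\le Ck|J|^2/r=100Ct|J|^2$.
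\end{proof}

\begin{proposition}\label{prop:nec}
Assume $\omega(t)=o(t)$. Let $\nu$ be a measure on a closed arc $I$ and let $\rho\ge0$ be continuous. Suppose that, for each $t\ge t_0$, $\nu$-almost every $\xi$ with $\rho(\xi)<r(t)$ is a $t$-point. Then
\[
\int_I\omega(G^\rho_\nu)\le\omega(t_0)|I|+C\Big(\int_Iu+\|\nu\|\Big).
\]
\end{proposition}

\begin{proof}
Let $d\eta:=u\,|d\zeta|$ on $I$. Let $V(\zeta)$ be the supremum of $\nu(J)/\eta(J)$ over the relatively open arcs $J\subseteq I$ with $\zeta\in J$ and $\eta(J)>0$. Any finite family of arcs has a subfamily with the same union and overlap at most two. So $\eta\{V>s\}\le2\|\nu\|/s$, and hence
\begin{equation}\label{eq:kolm}
\int_IV^{1/2}d\eta\le\eta(I)+2\|\nu\| .
\end{equation}
For $t\ge t_0$ let $\nu_t$ be the restriction of $\nu$ to $\{\rho<r(t)\}$, and let $U_t:=\{\zeta\in I:u>\omega(t)/20\}$. We claim that
\begin{equation}\label{eq:level}
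|\{\zeta\in I:G_{\nu_t}>t/2\}|\le C\int_{U_t}(1+V^{1/2}).
\end{equation}
We may assume $U_t\ne I$. The set $U_t$ is open in $I$, and it carries $\nu_t$ by Lemma \ref{lem:local}(a). A component $J$ with $\nu_t(J)>0$ contains a $t$-point and has an endpoint in $I\setminus U_t$. Thus $|J|\ge r(t)$ by (a), and $\eta(J)\le Ct|J|^2$ by (b). Consequently
\[
\Big(\frac{\nu_t(J)}t\Big)^{1/2}\le C|J|\Big(\frac{\nu(J)}{\eta(J)}\Big)^{1/2}\le C\int_JV^{1/2},
\]
and \eqref{eq:level} follows from Lemma \ref{lem:cover}.

The function $H(\zeta):=\int_{\{\rho>0\}}\rho(\xi)K(\zeta,\xi)\,d\nu(\xi)$ satisfies $\int_\TT H\le C\|\nu\|$ and $G^\rho_\nu\le G_{\nu_t}+H/r(t)$. Therefore
\[
\{G_\nu^\rho>t\}\subseteq\{G_{\nu_t}>t/2\}\cup\{H>\omega(t)/200\}.
\]
We take the measures of these sets in $I$ and integrate against $d\omega(t)$ over $t\ge t_0$. By \eqref{eq:level} and Fubini's theorem, the result is at most $C\int_I(1+V^{1/2})u+200\int_IH$. It remains to use \eqref{eq:kolm}.
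\end{proof}

\subsection{A duality lemma}\label{sec:dual}
Now let $\omega$ be tame. Fix $0<y\le2$, $\xi_0\in\TT$, and a $1$-Lipschitz function $\rho:\TT\to[0,y]$ with zero set $E\neq\emptyset$. Put
\[
P(\zeta):=\frac y{(y+|\zeta-\xi_0|)^2},
\]
so that $\int_\TT P\le C$. In this section $y=2$ would suffice; small $y$ is needed in Section \ref{sec:ext}. We assume that, for some $A\ge\omega(1)$ and $B>0$,
\begin{equation}\label{eq:H}
\int_\TT\omega(G^\rho_\nu)P\le A+B\int P\,d\nu\qquad\text{for all measures $\nu$ on $\TT$.}
\end{equation}
Taking for $\nu$ the arc length on $E$, we see from Lemma \ref{lem:scale} that $|E|=0$.

Let $I_1,I_2,\dots$ be the maximal dyadic arcs $I$ with $|I|\le\inf_I\rho$. They partition $\TT\setminus E$. Let $l_j$ be the length and $\xi_j$ the center of $I_j$, and put $P_j:=P(\xi_j)$. By maximality, $l_j\le\rho\le4l_j$ on $I_j$. The quantity $K(\zeta,\xi)^{-1/2}$ is comparable to $|\zeta-\xi|+\rho(\zeta)+\rho(\xi)$. Hence $K$ and $P$ change by at most an absolute factor when one of their variables moves within an arc $I_j$.

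\begin{lemma}\label{lem:dual}
There are numbers $\delta_j>0$ such that
\begin{equation}\label{eq:dual}
\sum_jl_jP_j\,\omega^*(\delta_j)\le CA,\qquad \sum_jl_jP_j\,\delta_jK(\xi_j,\xi)\le CB\,P(\xi)\quad\text{for all }\xi\in\TT .
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$. For $x\in[0,\infty)^N$ put $g_j:=1+\sum_{k\le N}K(\xi_j,\xi_k)x_k$. We apply \eqref{eq:H} to the measure with masses $x_k$ at $\xi_k$. Since $\omega$ is concave, there is an absolute $C_0$ with
\[
S(x):=\sum_{j\le N}l_jP_j\,\omega(g_j)\le C_0(A+L(x)),\qquad\text{where } L(x):=B\sum_{k\le N}P_kx_k .
\]
So $S-2C_0L$ attains its maximum, and the maximum is non-negative. At a maximum point we thus have $L\le A$ and $S\le2C_0A$. At this point put $\delta_j:=\omega'(g_j)$. By concavity $\omega^*(\delta_j)=\omega(g_j)-\delta_jg_j\le\omega(g_j)$. The right derivative of $S-2C_0L$ in $x_k$ is non-positive. Hence
\[
\sum_{j\le N}l_jP_j\,\omega^*(\delta_j)\le2C_0A,\qquad \sum_{j\le N}l_jP_j\,\delta_jK(\xi_j,\xi_k)\le2C_0BP_k\quad(k\le N).
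\]
For fixed $j$, the bound on $S$ keeps $g_j\ge 1$ bounded as $N\to\infty$, so $\delta_j$ stays in a compact subset of $(0,\infty)$. A diagonal subsequence gives \eqref{eq:dual} for the points $\xi=\xi_k$, and therefore for all $\xi\in\TT\setminus E$. This set is dense, and Fatou's lemma gives the estimate on $E$.
\end{proof}

\subsection{Construction of functions with prescribed zeros}

\begin{proposition}\label{prop:suff}
There is an absolute constant $B_0>0$ with the following property. In the setting of Section \ref{sec:dual}, let \eqref{eq:H} hold with $B\le B_0$. Then:
\begin{itemize}
\item[(a)] $\int_\TT\omega^*(\rho/2)<\infty$.
\item[(b)] Let $z_n=|z_n|\zeta_n$, $\zeta_n\in\TT$, be a possibly finite or empty sequence in $\overline\DD\setminus E$ such that $s_n:=1-|z_n|+\rho(\zeta_n)$ is summable. Then there is $\Phi\in\cA_{(\omega)}$ with $\|\Phi\|_\omega\le1$ which is flat on $E$ and whose zeros in $\overline\DD\setminus E$ are exactly the $z_n$. It has the form
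\begin{equation}\label{eq:Phi}
\Phi(z)=\exp\Big(-\sum_jm_j\frac{a_j+z}{a_j-z}\Big)\prod_n\frac{z-z_n}{z-b_n},
\end{equation}
where $a_j:=(1+\rho(\xi_j))\xi_j$, $b_n:=(1+s_n)\zeta_n$, and $m_j\ge0$.
\item[(c)] If the sequence is empty, then $\sum_jm_jP_j\le C_qA$, where $C_q$ depends only on the exponent $q$ of $\omega$.
\end{itemize}
\end{proposition}

\begin{proof}
The choice $\xi=\xi_j$ in \eqref{eq:dual} shows $\delta_j\le CBl_j$. So $\delta_j\le l_j/4$ if $B_0$ is small, and (a) follows from the first inequality in \eqref{eq:dual}. By that inequality and \eqref{eq:doubling}, we can choose $\theta_j\ge1$ with $\theta_j\to\infty$ such that
\[
\psi_j:=\theta_j\,\omega^*(\delta_j/3)\quad\text{satisfies}\quad\sum_jl_jP_j\psi_j\le C_qA .
\]

Let first $(m_j)$ be any non-negative summable sequence. Let $m$ be the measure with masses $m_j$ at $\xi_j$, and $\nu_0$ the one with masses $s_n$ at $\zeta_n$. The points $a_j$, $b_n$ accumulate only on $E$, and $|b_n-z_n|\le2s_n$. So \eqref{eq:Phi} converges locally uniformly off $E$ and these points, and it has the required zeros. Since $|b_n|+|z_n|\ge2$,
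\begin{equation}\label{eq:factor}
\begin{split}
|z-z_n|^2-|z-b_n|^2&=(|b_n|-|z_n|)\big(2\operatorname{Re}(z\bar\zeta_n)-|b_n|-|z_n|\big)\\
&\le4s_n\max\{0,|z|-1\}.
\end{split}
\end{equation}
In particular $|\Phi|\le1$ in $\DD$.

Let $\zeta\in I_j$ and $|z-\zeta|\le\delta_j$. If $a=(1+s)\xi$ with $\xi\in\TT$ and $s\ge\rho(\xi)$, then $|\zeta-a|\ge(s+|\zeta-\xi|)/2$, while $\delta_j\le\rho(\zeta)/4\le(s+|\zeta-\xi|)/4$. Hence $|z-a|^{-2}\le16K(\zeta,\xi)$. This applies to all $a_k$ and $b_n$. Moreover $|z-a_j|\le6l_j$, and
\[
\operatorname{Re}\frac{a_k+z}{a_k-z}=\frac{|a_k|^2-|z|^2}{|a_k-z|^2}\ge\frac{2\rho(\xi_k)-3\delta_j}{|a_k-z|^2}.
\]
We keep the positive term only for $k=j$ and use \eqref{eq:factor}. With an absolute $C_1$ this gives
\begin{equation}\label{eq:logPhi}
\log|\Phi(z)|\le-\frac{m_j}{18l_j}+C_1\delta_j\,G^\rho_{m+\nu_0}(\xi_j).
\end{equation}

We now choose $m$. For a measure $\nu$ let $T\nu$ have masses $18C_1l_j\delta_jG^\rho_\nu(\xi_j)$ at $\xi_j$. By \eqref{eq:dual}, $\int P\,d(T\nu)\le\frac12\int P\,d\nu$ if $B_0$ is small. Let $m^0$ have masses $18l_j\psi_j$ at $\xi_j$, and put
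\[
m:=\sum_{i\ge0}T^i(m^0+T\nu_0).
\]
This is a finite measure, and it satisfies (c). Since $m=m^0+T(m+\nu_0)$, the right-hand side of \eqref{eq:logPhi} equals $-\psi_j$. Cauchy's inequality and \eqref{eq:fact} give, for $\zeta\in I_j$ and $\lambda\ge1$,
\begin{equation}\label{eq:der}
|\Phi^{(p)}(\zeta)|\le p!\,\delta_j^{-p}e^{-\psi_j}\le\exp\big((\lambda\omega)^*(\delta_j/3)-\psi_j\big)\,W_p(\lambda\omega).
\end{equation}
The exponential factor is at most $1$ for $\lambda=1$. For every $\lambda$ it is bounded in $j$, by \eqref{eq:doubling} and since $\theta_j\to\infty$.

The second inequality in \eqref{eq:der}, with $p+2$ in place of $p$, also yields $|\Phi^{(p)}(\zeta)|\le W_{p+2}(\omega)\delta_j^2\le W_{p+2}(\omega)d(\zeta)^2$. So $\Phi|_{\TT\setminus E}$, extended by zero, is a smooth function on $\TT$ which is flat on $E$. As $\Phi$ is bounded in $\DD$ and $|E|=0$, we conclude that $\Phi\in A^\infty$. The maximum principle carries the bounds \eqref{eq:der} to $\DD$.
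\end{proof}

The hypothesis \eqref{eq:H} will be obtained as follows.

\begin{lemma}\label{lem:ubp}
Let $\omega$ be tame and $y=2$. If $\mathcal J(\nu):=\int_\TT\omega(G_\nu^\rho)$ is finite for all measures $\nu$ on $\TT$, then \eqref{eq:H} holds with $B=B_0$ and some $A$.
\end{lemma}

\begin{proof}
If $\|\nu_n\|\le1$ and $\mathcal J(\nu_n)\ge4^n$ for all $n$, then $\mathcal J(\sum_k2^{-k}\nu_k)\ge2^{-n}\mathcal J(\nu_n)\to\infty$ by concavity. So $\mathcal J$ has a bound $A_0$ on $\{\|\nu\|\le1\}$. Tameness gives $\mathcal J(\nu)\le A_0(1+\|\nu\|^q)$. This suffices, because $q<1$ and $1/8\le P\le1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
The implication (ii)$\Rightarrow$(i) is trivial. Under (i) we may assume $\|f\|_{\lambda\omega}\le1$. Proposition \ref{prop:nec}, for the weight $\lambda\omega$ with $\rho=0$ and $I=\TT$, gives (iii).

Assume (iii). By Lemma \ref{lem:scale}, $\tau:=\omega_{3/4}$ is finite, hence tame, and it satisfies (iii) as well. Take $\rho:=d$. Then $K(\zeta,\xi)\le|\zeta-e(\xi)|^{-2}$. So $G_\nu^\rho\le G_{e_*\nu}$ for every $\nu$ on $\TT$, where $e_*\nu$ is the image measure on $E$. Lemma \ref{lem:ubp} and Proposition \ref{prop:suff} give a function $\Phi\in\cA_{(\tau)}\subseteq\cA_{(\omega)}$ as in (ii). \qed

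\subsection{Proof of Theorem \ref{thm:zeros}}
Write $\rho=\rho_Z$. Again (ii)$\Rightarrow$(i) is trivial. Assume (i), with $\|f\|_{\lambda\omega}\le1$ and $\lambda\le1/2$. The Blaschke condition holds since $f$ is bounded. Let $p(t)$ and $r(t)$ refer to the concave weight $\lambda\omega$. If $\rho(\xi)<r(t)$, then
\[
n(\xi,r(t))\ge\omega^*(r(t))\ge\omega(t)-tr(t)\ge\lambda\omega(t)\ge p(t),
\]
so $\xi$ is a $t$-point. Proposition \ref{prop:nec} gives (iii).

Assume (iii). The zero set $E$ of $\rho$ is the set of all cluster points of $Z$, and Lemma \ref{lem:ubp} applies. We obtain (ii) from Proposition \ref{prop:suff}(b), used for the $z_n\notin E$, once we know that $\sum\rho(\zeta_n)<\infty$. The terms with $\rho(\zeta_n)\le8(1-|z_n|)$ are summable by the Blaschke condition. For any other $n$, all $\zeta\in\TT$ with $|\zeta-\zeta_n|\le\rho(\zeta_n)/8$ satisfy $|\zeta-z_n|\le\rho(\zeta_n)/4\le\rho(\zeta)/2$. So the sum of these terms is at most
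\[
4\int_{\TT\setminus E} n\big(\zeta,\rho(\zeta)/2\big)\,|d\zeta|\le4\int_\TT\omega^*(\rho/2),
\]
by the definition of $\rho_Z$. This is finite by Proposition \ref{prop:suff}(a). \qed

\section{Ultraholomorphic extensions from closed sets}\label{sec:ext}

\subsection{Extensions with a controlled loss of regularity}

\begin{theorem}\label{thm:ext}
Let $E\subseteq\TT$ be closed and non-empty. Let $\omega$ be any weight function and $\sigma$ a concave weight function with $\sigma(t)=o(t)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cB_E(\cA_{(\omega)})\supseteq\Lambda_{(\sigma)}(E)$.
\item[(ii)] $\cB_E(\cA_{\{\omega\}})\supseteq\Lambda_{\{\sigma\}}(E)$.
\item[(iii)] $\cB_E(\cA_{\{\omega\}})\supseteq\Lambda_{(\sigma)}(E)$.
\item[(iv)] There is $C>0$ such that for all large $t$, all closed arcs $I$ of length $\sigma(t)/t$, and all probability measures $\nu$ on $E\cap I$,
\[
\frac1{|I|}\int_I\omega\big(t\,|I|^2G_\nu\big)\le C\sigma(t).
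\]
\end{itemize}
\end{theorem}

We write $\ell(t):=\sigma(t)/t$ and $k_z(w):=1/(w-z)$, and $dA$ is area measure. Constants may now depend on the weights and the fixed data, but not on $t$ or $z$. The plan is to write a jet as an integral of the kernels $k_z$ and to extend each kernel.

\subsection{Jets as Cauchy integrals}
The next lemma adapts Dyn'kin's construction \cite{Dy} to the present weights.

\begin{lemma}\label{lem:rep}
Let $\|F\|_{\alpha\sigma}<\infty$ and $y_0>0$. There is a Borel function $b$, vanishing outside $\{0<d<y_0\}$, such that
\[
F^p(\xi)=\int k_z^{(p)}(\xi)\,b(z)\,dA(z),\qquad |b(z)|\le C_\alpha\exp\big(-(\tfrac\alpha{40}\sigma)^*(d(z))\big)
\]
for $\xi\in E$, $p\in\NN$, $z\notin E$. If $F\in\Lambda_{(\sigma)}(E)$, one function $b$ serves for all $\alpha$.
\end{lemma}

\begin{proof}
Let $\tau=\alpha\sigma$. The function $t\mapsto\tau^*(1/t)=\sup_v(\tau(vt)-v)$ is a weight function. Its sequence $W_p$ is $w_p^\alpha:=\sup_{r>0}r^{-p}e^{-\tau^*(r)}$, which is log-convex in $p$ and non-increasing in $\alpha$. By concavity $\tau(t)=\inf_r(\tau^*(r)+rt)$, so $W_p(\tau)=(p/e)^pw^\alpha_p$. Hence $c_p:=c_p(F)\le\|F\|_{\alpha\sigma}w_p^\alpha$.

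Let $r_k:=20\cdot2^{-k}$, let $(\alpha_k)$ be non-decreasing, and let $p=N_k$ minimize $w_p^{\alpha_k}r_k^p$, with minimum $h_k$. For the first assertion take $\alpha_k=\alpha$; then $N_k\to\infty$. For the second let $\alpha_k\to\infty$ so slowly that still $N_k\to\infty$ and $\|F\|_{\alpha_{k+1}\sigma}=O(2^k)$. Put $\varepsilon_k:=\|F\|_{\alpha_{k+1}\sigma}h_k$. For each $\alpha$ in question, \eqref{eq:pt} gives
\begin{equation}\label{eq:eps}
\varepsilon_k\le C_\alpha4^k\exp\big(-(\alpha\sigma)^*(r_k)\big).
\end{equation}
In particular $\varepsilon_k=O(r_k^n)$ for all $n$. The log-convex sequence $w_p^{\alpha_{k+1}}r_{k+1}^p$ is at most $h_k$ for $p=N_k$ and for $p=N_{k+1}$. Therefore
\begin{equation}\label{eq:between}
c_p\,r_{k+1}^p\le\varepsilon_k\quad\text{for all $p$ between $N_k$ and $N_{k+1}$, both included.}
\end{equation}

Take a smooth Whitney partition of unity $(\chi_{k,i})$ on $\CC\setminus E$ with bounded overlap and $|\nabla\chi_{k,i}|\le C2^k$, such that $\operatorname{supp}\chi_{k,i}$ has diameter at most $2^{-k}$ and lies in $\{2^{-k-1}<d<2^{-k+1}\}$. Choose $\xi_{k,i}\in E$ with $|z-\xi_{k,i}|\le3\cdot2^{-k}$ on this support. Fix $k_0$ with $2^{-k_0+1}<y_0$ and put
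\[
\widetilde F:=\sum_{k\ge k_0}\sum_i\chi_{k,i}\,T^{N_k}_{\xi_{k,i}}F\ \text{ on }\CC\setminus E,\qquad\widetilde F:=F^0\ \text{ on }E .
\]
Let $b:=\bar\partial\widetilde F/\pi$ off $E$ and $b:=0$ on $E$. If $2^{-k-1}<d(z)\le2^{-k}$ and $k>k_0$, only the levels $k$ and $k+1$ occur at $z$. By \eqref{eq:center} and \eqref{eq:between}, any two of the Taylor polynomials involved differ at $z$ by at most $3\varepsilon_k$. So $|b(z)|\le C2^k\varepsilon_k$. Here $(\alpha\sigma)^*(r_k)\ge40(\frac\alpha{40}\sigma)^*(d(z))$, and the right-hand side grows faster than any multiple of $k$. Thus \eqref{eq:eps} gives the bound for $b$.

Next we show, for $\xi\in E$ and $n\ge N_{k_0}$, that
\begin{equation}\label{eq:taylor}
\widetilde F(z)=T^n_\xi F(z)+O(|z-\xi|^n)\quad\text{as }z\to\xi .
\end{equation}
This is clear for $z\in E$. Let $z\in\operatorname{supp}\chi_{k,i}$, where $k$ is so large that $N_k\ge n$. Each $p\in[n,N_k)$ lies between $N_j$ and $N_{j+1}$ for some $k_0\le j<k$, and $|z-\xi_{k,i}|\le r_{j+1}/2$. By \eqref{eq:between},
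\[
c_p|z-\xi_{k,i}|^p\le\varepsilon_jr_{j+1}^{-n}\,2^{n-p}|z-\xi_{k,i}|^n\le C_n2^{-p}|z-\xi|^n,
\]
since $|z-\xi_{k,i}|\le6|z-\xi|$. Summation over $p$ and \eqref{eq:center} give \eqref{eq:taylor}.

The difference of $\widetilde F$ and $\int k_z\,b(z)\,dA(z)$ is continuous on $\CC$, holomorphic off $\TT$, and tends to zero at infinity. So it vanishes. As $b=O(d^n)$ for all $n$, the identity
\[
k_z(w)=\sum_{p<n}k_z^{(p)}(\xi)\frac{(w-\xi)^p}{p!}+\frac{(\xi-w)^n}{(\xi-z)^n(w-z)}
\]
can be integrated against $b$, and the last term contributes $O(|w-\xi|^n)$. Comparison with \eqref{eq:taylor} gives the formula for $F^p$.
\end{proof}

\subsection{Extension of the Cauchy kernels}
Call a pair $(\lambda,\alpha)$ of positive numbers \emph{admissible} if there are $C,y_0>0$ and functions $g_z\in\cA_{(\omega)}$, $0<d(z)<y_0$, such that:
\begin{itemize}
\item $g_z$ and $k_z$ have the same jet on $E$;
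\item $\|g_z\|_{\lambda\omega}\le C\exp\big((\alpha\sigma)^*(d(z))\big)$;
\item $g_z(w)$ is Borel in $z$, and $\{g_z:d(z)\ge\varepsilon\}$ is bounded in $\cA_{(\omega)}$ for each $\varepsilon>0$.
\end{itemize}

\begin{lemma}\label{lem:kernel}
Let $\omega$ be tame and assume condition \textup{(iv)} of Theorem \ref{thm:ext}. Then for every $\alpha$ there is a $\lambda$, and for every $\lambda$ there is an $\alpha$, such that $(\lambda,\alpha)$ is admissible.
\end{lemma}

\begin{proof}
Let $t$ be large and $\ell=\ell(t)$. A point mass in (iv) gives $\omega(t)\le C\sigma(t)$. Since $t\ell^2=\ell\sigma(t)$ and $\omega$ is concave, (iv) also gives
\begin{equation}\label{eq:loc}
\int_I\omega(G_\nu)\le C(\ell\sigma(t)+\|\nu\|)\quad\text{if $|I|=\ell$ and $\nu$ is a measure on $E\cap I$.}
\end{equation}
Fix $\kappa>0$. Put $y:=\kappa\ell$ and $\rho:=\min\{d,y\}$. Let $\xi_0\in E$, and let $P$ be as in Section \ref{sec:dual}.

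\emph{Step 1.} We show that for all measures $\nu$ on $\TT$
\begin{equation}\label{eq:glob}
\int_\TT\omega(G^\rho_\nu)P\le C_\kappa\Big(\sigma(t)+\int P\,d\nu\Big).
\end{equation}
Partition $\TT$ into arcs $J_i$ of lengths between $\ell/10$ and $\ell/5$. Let $J_i^*$ be the concentric closed arcs of length $\ell$. The sets $X_i:=\{\xi\in\TT:d(\xi)\le\ell,\ e(\xi)\in J_i^*\}$ have bounded overlap. Put $\nu_i:=e_*(\nu|_{X_i})$. If $\zeta\in J_i$ and $|\zeta-\xi|+\rho(\xi)<\min\{y,\ell/5\}$, then $\rho(\xi)=d(\xi)$, so $K(\zeta,\xi)\le|\zeta-e(\xi)|^{-2}$ and $\xi\in X_i$. Hence
\[
G^\rho_\nu\le G_{\nu_i}+C_\kappa R\ \text{ on }J_i,\qquad\text{where } R(\zeta):=\int\frac{d\nu(\xi)}{(y+|\zeta-\xi|)^2}.
\]
On $J_i\cup X_i$ the function $P$ is constant up to a factor $C_\kappa$. So \eqref{eq:loc} bounds $\sum_i\int_{J_i}\omega(G_{\nu_i})P$ by the right-hand side of \eqref{eq:glob}. Further, $\omega(R)\le\omega(t)(1+R/t)\le C(\sigma(t)+\ell R)$. Finally $\int_\TT yRP\le C\int P\,d\nu$, because one of $|\zeta-\xi|$ and $|\zeta-\xi_0|$ is at least $|\xi-\xi_0|/2$. As $\omega$ is subadditive, \eqref{eq:glob} follows.

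\emph{Step 2.} Fix $\lambda>0$ and put $\tau:=2\lambda\omega$. The letter $\beta$ will denote constants, independent of $t$, which tend to $0$ as $\lambda\to0$ for fixed $\kappa$. Applying \eqref{eq:glob} to $\nu/s$, $s\ge1$, we see that $\tau$ satisfies \eqref{eq:H} with
\[
A=2\lambda s^qC_\kappa\sigma(t),\qquad B=2\lambda s^{q-1}C_\kappa .
\]
Choose the least $s\ge1$ with $B\le B_0$. Then $A=\beta\sigma(t)$. Let $\Phi$ be given by Proposition \ref{prop:suff} for $\tau$ and the empty sequence.

Let $y\le d(z)$ and $|z-\xi_0|\le3y$. Suppose first that $|z|\le1+y/10$, and let $|w-z|\le y/10$. If $\rho(\xi_j)\ge y/4$, then $|a_j|-|w|\ge y/20$. Otherwise $d(a_j)<y/2$, whereas $d(w)\ge9y/10$. In both cases $|w-a_j|\ge y/20$, and so $y+|\xi_j-\xi_0|\le C|w-a_j|$. Since $\big||a_j|^2-|w|^2\big|\le Cy$, Proposition \ref{prop:suff}(c) gives
\[
\big|\log|\Phi(w)|\big|\le C\sum_jm_jP_j\le\beta\sigma(t),\qquad|w-z|\le y/10 .
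\]
Define
\[
g_z:=\Big(1-\frac\Phi{\Phi(z)}\Big)k_z\ \text{ if }|z|\le1+\frac y{10},\qquad g_z:=k_z\ \text{ otherwise.}
\]
This function is holomorphic in $\DD$ and has the same jet on $E$ as $k_z$. At points $w\in\DD$ with $|w-z|\le y/20$ we estimate its derivatives by Cauchy's inequality with radius $y/20$. At the other points we use Leibniz' rule, $\|\Phi\|_\tau\le1$, and $W_iW_{p-i}\le W_p$. Together with \eqref{eq:fact} this gives
\[
|g_z^{(p)}|\le Cy^{-1}e^{\beta\sigma(t)+\tau^*(y/60)}\,2^pW_p(\tau)\quad\text{in }\DD .
\]
By concavity, $2^pW_p(\tau)=W_p(\tau(\cdot/2))\le W_p(\lambda\omega)$. We have $y^{-1}\le Ce^{\lambda\sigma(t)}$. Moreover $\tau(vt)\le C\lambda(1+v^q)\sigma(t)$ for $v\ge0$, so that
\[
\tau^*(y/60)\le\sigma(t)\sup_{v\ge0}\big(C\lambda(1+v^q)-\kappa v/60\big)=\beta\sigma(t).
\]
Altogether $\|g_z\|_{\lambda\omega}\le Ce^{\beta\sigma(t)}$. As $\Phi\in\cA_{(\omega)}$, the same computation with larger multiples of $\omega$ shows that the $g_z$ built from one $\Phi$ form a bounded subset of $\cA_{(\omega)}$.

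\emph{Step 3.} For each small $y=2^{-n}$ fix $t$ with $\kappa\ell(t)=y$ and a finite ordered $y$-net in $E$. If $y\le d(z)<2y$, define $g_z$ by means of the first point $\xi_0$ of the net with $|z-\xi_0|\le3y$. This gives the required measurability and boundedness. Also
\[
(\alpha\sigma)^*(d(z))\ge\alpha\sigma(t)-2yt=(\alpha-2\kappa)\sigma(t).
\]
So $(\lambda,\alpha)$ is admissible if $\beta\le\alpha-2\kappa$. Given $\alpha$, take $\kappa=\alpha/4$ and $\lambda$ small. Given $\lambda$, take $\kappa=1$ and $\alpha=\beta+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
Each of (i) and (ii) clearly implies (iii).

(iii)$\Rightarrow$(iv). The sets $\Lambda_{(\sigma)}(E)\cap\cB_E\{f:\|f\|_{\omega/N}\le N\}$, $N\ge1$, are absolutely convex and cover $\Lambda_{(\sigma)}(E)$. They are closed by the Arzel\`a--Ascoli theorem. By Baire's theorem there are $\lambda,\alpha,C$ such that every $F\in\Lambda_{(\sigma)}(E)$ has an extension $g$ with $\|g\|_{\lambda\omega}\le C\|F\|_{\alpha\sigma}$.

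Let $t$ be large, $|I|=\ell=\ell(t)$, and $\xi_0\in E\cap I$. Put $y:=6\alpha\ell$ and $z_0:=(1-y)\xi_0$, and let $F$ be the jet of $k_{z_0}$ on $E$. Then $c_n(F)\le3y^{-1}(2/y)^n$. Indeed, if $|\zeta-\xi|\le y/2$, the remainder in Section \ref{sec:jets} is estimated by Taylor's formula on the segment. Otherwise we bound $F^p(\zeta)$ and the terms of the polynomial separately, using for $0\le i<n-p$ that
\[
\frac{(p+i)!}{i!}\,\frac{|\zeta-\xi|^i}{y^{p+i+1}}\le2^{n-i}\frac{n!}{(n-p)!}\,\frac{|\zeta-\xi|^{n-p}}{y^{n+1}} .
\]
By \eqref{eq:fact}, $F\in\Lambda_{(\sigma)}(E)$ and $\|F\|_{\alpha\sigma}\le3y^{-1}e^{\alpha\sigma^*(\ell)}$. Concavity gives $\sigma^*(\ell)\le\sigma(t)$. So $F$ has an extension $g$ with $\|g\|_{\lambda\omega}\le e^{C\sigma(t)}$.

The function $f(w):=1-(w-z_0)g(w)$ is flat on $E$, and $f(z_0)=1$. For $\tau:=\lambda\omega(\cdot/2)$ we have $W_p(\tau)=2^pW_p(\lambda\omega)$, and $W_{p-1}(\lambda\omega)\le CW_p(\lambda\omega)$ by log-convexity. Hence $\|f\|_\tau\le e^{C\sigma(t)}$. Thus $u:=\log(\|f\|_\tau/|f|)$ satisfies $u(z_0)\le C\sigma(t)$, and \eqref{eq:poisson} gives $\int_Iu\le C\ell\sigma(t)$. We apply Proposition \ref{prop:nec} to $f/\|f\|_\tau$, the weight $\tau$, $\rho=0$, and the measure $2t\ell^2\nu$, whose mass is $2\ell\sigma(t)$. The result is (iv).

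(iv)$\Rightarrow$(i),(ii). By Lemma \ref{lem:scale}, (iv) remains true for $\omega_{3/4}\ge\omega$. So we may assume that $\omega$ is tame.

Let $\|F\|_{\alpha\sigma}<\infty$. Choose $\lambda$ such that $(\lambda,\alpha/40)$ is admissible, and then $b$ as in Lemma \ref{lem:rep}. Then $\|g_z\|_{\lambda\omega}|b(z)|$ is bounded. Therefore
\begin{equation}\label{eq:f}
f:=\int g_z\,b(z)\,dA(z)
\end{equation}
satisfies $\|f\|_{\lambda\omega}<\infty$ and $\cB_Ef=F$. This proves (ii).

For (i), choose admissible pairs $(n,\alpha(n))$, $n\ge1$, with families $g_z^{[n]}$ defined for $0<d(z)<y_n$. For $F\in\Lambda_{(\sigma)}(E)$ take $b$ from Lemma \ref{lem:rep}, supported in $\{d<y_1\}$ and serving for all $\alpha$. Then $\|g_z^{[n]}\|_{n\omega}|b(z)|\le C_n$. Decrease $y_2,y_3,\dots$ so that $y_n\downarrow0$ and the area of $\{d<y_n\}$ is at most $2^{-n}/C_n$ for $n\ge2$. Define $f$ by \eqref{eq:f}, with $g_z:=g_z^{[n]}$ on the layer $\{y_{n+1}\le d<y_n\}$. Fix $N\ge2$. A layer with $n\ge N$ contributes at most $2^{-n}$ to $\|f\|_{N\omega}$. Each of the other layers contributes a finite amount, by the last property of admissible pairs. So $f\in\cA_{(\omega)}$ and $\cB_Ef=F$. \qed

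\section{Applications to weight sequences and to concrete sets}\label{sec:appl}

\subsection{Classes defined by weight sequences}
Let $M$ be log-convex with $1=M_0\le M_1$ and $M_p^{1/p}\to\infty$. Then $\omega_M(t):=\sup_p\log(t^p/M_p)$ is a weight function, and $W_p(\omega_M(\cdot/h))=h^pM_p$. The classes $\cA_{(M)}$ and $\cA_{\{M\}}$ are defined by $\sup_\DD|f^{(p)}|=O(h^pM_p)$ for all, respectively some, $h>0$.

\begin{corollary}
For every such $M$ and every closed non-empty $E\subseteq\TT$ the following are equivalent: $\cB_E$ is injective on $\cA_{\{M\}}$; $\cB_E$ is injective on $\cA_{(M)}$; $\int_\TT\omega_M(G_\nu)=\infty$ for some measure $\nu$ on $E$.

If $\omega_M$ is strongly non-quasianalytic, the zero sequences of both classes are described by Theorem \ref{thm:zeros}, applied to any tame weight function equivalent to $\omega_M$.
\end{corollary}

\begin{proof}
If $\cA_{\{M\}}$ contains a nonzero function flat on $E$, Proposition \ref{prop:nec} for a weight $\omega_M(\cdot/h)$ and the measures $h\nu$ gives \eqref{eq:main} for $\omega_M$. Conversely, under \eqref{eq:main} the proof of Theorem \ref{thm:flat} gives a nonzero flat function in $\cA_{(\tau)}$, $\tau=(\omega_M)_{3/4}$. This class lies in $\cA_{(M)}$, because $\omega_M(st)\le s\tau(t)$ for $s\ge1$. If a tame $\tau$ is equivalent to $\omega_M$, concavity gives $\cA_{(\tau)}\subseteq\cA_{(M)}\subseteq\cA_{\{M\}}\subseteq\cA_{\{\tau\}}$.
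\end{proof}

\subsection{Ahlfors regular sets}
A closed set $E\subseteq\TT$ is \emph{Ahlfors regular of dimension $a$} if it carries a measure $m$ such that $m\{\zeta:|\zeta-\xi|\le r\}$ is comparable to $r^a$ for $\xi\in E$ and $0<r\le1$. Points and the usual self-similar Cantor sets are examples.

\begin{corollary}\label{cor:ahlfors}
Let $E\ne\emptyset$ be Ahlfors regular of dimension $a\in[0,1)$ and put $R:=1+\frac1{1-a}$. The conditions of Theorem \ref{thm:flat} hold if and only if $\omega$ satisfies $(\omega_{\mathrm{nq}_R})$. Those of Theorem \ref{thm:ext} hold if and only if $(\sigma,\omega)_{\gamma_R}$ is satisfied.
\end{corollary}

\begin{proof}
Let $I$ be a closed arc and $\nu$ a probability measure on $E\cap I$. For $v\ge1$ put $x:=v^{-1/(2-a)}$. At most $Cx^{-a}$ disjoint arcs of length at most $x|I|$ cover $E\cap I$. Lemma \ref{lem:cover} and the Cauchy--Schwarz inequality give
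\[
|\{\zeta\in I:|I|^2G_\nu>v\}|\le C|I|\big(x^{1-a}+(x^{-a}/v)^{1/2}\big)=2C|I|\,v^{-1/R}.
\]
The reverse inequality holds, up to a constant, if $I$ is centered in $E$ and $\nu=m|_I/m(I)$. Indeed, for $x\le1/8$ consider the points of $\TT$ within distance $x|I|$ of the part of $E$ in the middle half of $I$. They form a subset of $I$ of length at least $cx^{1-a}|I|$ on which $|I|^2G_\nu\ge cx^{a-2}$.

So the supremum of $|I|^{-1}\int_I\omega(t|I|^2G_\nu)$, over all $\nu$ and all arcs of a given length, is comparable to $\omega_{1/R}(t)$. Use this for $I=\TT$ and for $|I|=\sigma(t)/t$.
\end{proof}

Thus $\mu(\omega)$ and $\gamma(\sigma,\omega)$ determine the critical dimensions for uniqueness and for extension. For a point we have $R=2$ and recover the theorem of \cite{Sa,Ko} for the disc.

\begin{remark}
We have not treated closed sets on boundaries with corners. For the vertex alone, the uniqueness conjectured in \cite{NRS} follows from the classical logarithmic integral argument. Let $f\ne0$ be flat at the vertex of a sector of opening $\pi\gamma$, with $|f^{(p)}|\le Ch^pp!\,W_p(\lambda\omega)$ as in \cite{NRS}. Taylor's formula and \eqref{eq:pt} give $|f(z)|\le Cte^{-\lambda\omega(t)}$ for large $t=1/(h|z|)$. The function $f(w^\gamma)$ is bounded in a half-plane, so the logarithm of its modulus is locally integrable on the boundary. Hence $\int_1^\infty\omega(t)t^{-1-1/\gamma}dt<\infty$, and $\gamma\le\mu(\omega)$.
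\end{remark}

\subsection{A test without measures}

\begin{proposition}\label{prop:test}
Let $\omega$ be tame and let $\rho=d$ or $\rho=\rho_Z$. For $\int_\TT\omega(G_\nu^\rho)$ to be finite for all measures $\nu$ on $\TT$, it is necessary that $\int_\TT\omega^*(\rho)<\infty$ and sufficient that $\int_\TT\omega^*\big(\rho/\log^2(10/\rho)\big)<\infty$.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem:ubp} and Proposition \ref{prop:suff}(a). For sufficiency put $\delta:=\rho/\log^2(10/\rho)$, so that $\omega(G^\rho_\nu)\le\omega^*(\delta)+\delta G_\nu^\rho$ almost everywhere. Since $\rho(\zeta)\le|\zeta-\xi|+\rho(\xi)$, we have, uniformly in $\xi$,
\[
\int_\TT\delta(\zeta)K(\zeta,\xi)\,|d\zeta|\le C\int_0^4\frac{dx}{x\log^2(10/x)}<\infty .\qedhere
\]
\end{proof}

\begin{example}
Consider the Gevrey weight $\omega(t)=t^{1/s}$, $s>2$, for which $\omega^*(r)=c\,r^{-1/(s-1)}$. Let $z_n=\exp(in^{-b})$, $b>0$. Near $e^{ix}$, $0<x<1$, the points have spacing comparable to $x^{1+1/b}$. So $\rho_Z(e^{ix})$ is comparable to $\min\{x,x^{(1+1/b)(1-1/s)}\}$ for small $x>0$, and to $|x|$ for small $x<0$. By Theorem \ref{thm:zeros} and Proposition \ref{prop:test}, a nonzero function of Gevrey order $s$ can vanish at all $z_n$ if and only if $b>1/(s-1)$. By Theorem \ref{thm:flat} and the same test for $\rho=d$, it can be flat at all $z_n$ if and only if $b>1/(s-2)$.
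\end{example}

\end{document}
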